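# Permanent absence of thermalization after spontaneous emissions in a bosonic Mott insulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Mott insulator of bosons in an optical lattice, heated by spontaneous emissions that leave the atoms in the lowest band. Simulations and a free doublon-holon model in 1D indicated that the kinetic energy does not thermalize, but left open a slower relaxation and the behavior in higher dimensions. Here we settle both questions for strong interactions, in the full Bose-Hubbard model without an occupation cutoff. In any dimension and at any integer filling, we prove that the infinite-time average of the kinetic energy exceeds its canonical value, and that the difference survives the thermodynamic limit. This holds after one emission and, in large systems, after a light pulse of any shape that scatters up to a constant times $(U/J)^3$ photons. We obtain the leading term of the difference in closed form. The proof rests on a formula for the kinetic energy of every eigenstate, with an error independent of the system size.

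## I. Introduction

When energy is added to an isolated many-body system, simple observables are usually expected to settle at their thermal values [1]. For cold atoms in optical lattices, this expectation determines whether heating can be described by a rising temperature. One important source of heating is the spontaneous emission of lattice photons, which in the lowest band acts as a measurement of the local density [2].

Schachenmayer, Pollet, Troyer and Daley simulated this process in 1D [3]. They found that the kinetic energy thermalizes in the superfluid but not in the Mott insulator, where thermal excitations tend to lower it [4]. They noted that a second relaxation at longer times or in larger systems could not be excluded, and that higher dimensions remained open. In Ref. [5] they explained the Mott behavior, for one emission in a chain at unit filling, with the doublon-holon model of Ref. [6]. Yanay and Mueller used a similar approximation for continuous measurements [7]. These descriptions allow at most one extra atom per site and neglect collisions between quasiparticles, which are the processes that could restore equilibrium.

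Existing rigorous results do not close this gap. Prethermalization theorems [8,9] concern bounded interactions and long but finite times. Absence of thermalization after a local quench has recently been derived for XX chains with an impurity, which map to free fermions [10]. For weakly coupled lattice systems the excitation energies are known to form bands [11–13], and the low-temperature Mott phase has been constructed [14]. Neither result gives the expectation values in individual excited states, on which the long-time behavior depends.

In this article we determine these expectation values by continuing the spectrum to complex tunneling amplitudes. We then show that no second relaxation to the canonical state takes place when $U/J$ exceeds a size-independent constant. Section II defines the problem and states the results. Section III treats the eigenstates, Section IV the states produced by light scattering, and Section V the thermal state. Section VI contains a summary and outlook.

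## II. Thermalization of spontaneous emissions

We take a periodic $d$-dimensional cubic lattice with even side $L\ge4$ and $M=L^d$ sites. It holds $\bar nM$ atoms, with integer $\bar n\geq 1$. In units $\hbar=U=1$, and up to a constant, the Hamiltonian is

$$H=D+K,\qquad D=\frac12\sum_l m_l^2,\qquad K=-JT,\qquad T=\sum_{\langle jl\rangle}(b_j^\dagger b_l+b_l^\dagger b_j),\tag{1}$$

where $m_l=n_l-\bar n$. The ground state $|g\rangle$ has energy $E_0$ and expectation values $\langle\cdot\rangle_0$. We write $K_0=\langle K\rangle_0$ and $h=H-E_0$.

We excite $|g\rangle$ in one of two ways. A *single emission* prepares $\rho\propto\sum_l n_l|g\rangle\langle g|n_l$, as in Ref. [5]. A *pulse* is an evolution under the master equation [2]

$$\dot\rho=-i[H,\rho]+\gamma(t)\mathcal L\rho,\qquad \mathcal L\rho=-\frac12\sum_l[m_l,[m_l,\rho]],\tag{2}$$

with any bounded rate $\gamma(t)\ge0$ of finite duration. Its dose $\Gamma=M\int\gamma\,dt$ is, at unit filling, essentially the mean number of scattered photons.

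In both cases the system then evolves unitarily, with excess energy $\varepsilon=\langle h\rangle$. If $P_\omega$ are the eigenprojectors of $h$, the infinite-time average of the kinetic energy is

$$K_\infty=\sum_\omega\mathrm{tr}(\rho P_\omega KP_\omega).\tag{3}$$

Any steady value must equal $K_\infty$. We compare it with $K_{\rm th}$, the value in the canonical ensemble with the same atom number and with inverse temperature $\beta$ fixed by $\varepsilon$.

Throughout, $J_0$, $c$ and $C$ are positive constants depending only on $d$ and $\bar n$, and the same is true of the constants in $O(\cdot)$. We prove the following for all $0<J\le J_0$.

**(A) Eigenstates.** Let $s(\omega)$ be $\omega$ minus the nearest integer. For every $L$ and every eigenvalue $\omega$ of $h$,

$$\big\|P_\omega[K-K_0-s(\omega)]P_\omega\big\|\le CJ^2\omega^2.\tag{4}$$

**(B) Single emission.** For every $L$, we have $\varepsilon=4d(1+1/\bar n)J^2+O(J^4)$ and

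$$K_\infty=K_0+O(J^4),\qquad K_\infty-K_{\rm th}\ge cJ^4\min\{\ln(M/J),\,1/J\}.\tag{5}$$

**(C) Pulses.** Let $M\ge J^{-10}$ and $1\le\Gamma\le cJ^{-3}$. Then $\varepsilon=4d\bar n(\bar n+1)J^2\Gamma[1+O(J^2)]$, $\beta$ lies between $1.7\ln M$ and $2.5\ln M$, and

$$\frac{K_\infty-K_{\rm th}}{\varepsilon}=2dJ\sum_\pm a_\pm G(2a_\pm\beta J)+O\big(J^2(1+\varepsilon)\big).\tag{6}$$

Here $a_+=\bar n+1$, $a_-=\bar n$, and $G=I_1/I_0$ is a ratio of modified Bessel functions. Equation (6) also holds for a single emission when $M\ge J^{-10}$.

Since $G(u)\ge c\min\{u,1\}$, the first term of Eq. (6) dominates whenever $\Gamma\le cJ^{-2}\min\{\ln M,1/J\}$. For $\ln M\ge J^{-2}$, and hence in the thermodynamic limit,

$$K_\infty-K_{\rm th}=2d(2\bar n+1)J\varepsilon\,\big[1+O\big(J(1+\varepsilon)\big)\big].\tag{7}$$

For one emission in the unit-filled chain, the leading term is $48J^3/U^2$ in ordinary units.

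The quasimomentum distribution $n_q$ is then non-thermal as well. Since $K=-2J\sum_{q,i}n_q\cos q_i$, its time average obeys $\sum_q|n_q^\infty-n_q^{\rm th}|\ge(K_\infty-K_{\rm th})/(2dJ)$.

## III. Eigenstate expectation values

### A. Dressed excitations

We first transform the Hamiltonian so that the perturbation is small relative to the excitation energy. The construction is due to Refs. [11–13]. We give it in full because we need unbounded and non-Hermitian perturbations.

Let $|\sigma\rangle$ be the Fock state with deviations $\sigma=(m_l)$, so that $|0\rangle$ is the ideal Mott state. We also use $\sigma$ for the set of sites with $m_l\ne0$. For now we allow any charge $Q=\sum_lm_l$. Each charge sector is finite dimensional, and in it $D$ takes values in $|Q|/2+\{0,1,2,\dots\}$. The norm $\|\cdot\|_1$ is the sum of the moduli of the Fock components.

Consider $V=\sum_XV_X$, where each term conserves the atom number, acts on a set $X$ of at most four sites, and satisfies

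$$\|V_X|\sigma\rangle\|_1\le v_X[1+D_X(\sigma)],\qquad D_X=\frac12\sum_{l\in X}m_l^2.$$

Every number-conserving product of at most four operators $b,b^\dagger$ qualifies, with $v_X\le C$. We set $|V|=\max_l\sum_{X\ni l}v_X$. Because $1+m^2/2\le3m^2/2$ for $m\ne0$,

$$\sum_{X\cap\sigma\ne\emptyset}v_X[1+D_X(\sigma)]\le3|V|D(\sigma).\tag{8}$$

The operators $A_\sigma=\prod_{l\in\sigma}|m_l\rangle\langle0|_l$ commute with each other and satisfy $[D,A_\sigma]=D(\sigma)A_\sigma$. Let

$$S=\sum_\tau\alpha_\tau A_\tau,\qquad\|\alpha\|=\max_l\sum_{\tau\ni l}D(\tau)|\alpha_\tau|,$$

where $\tau\neq0$ runs over configurations with $Q=0$. Then $e^{-S}De^S=D+[D,S]$, and $\tilde V_X=e^{-S}V_Xe^S$ involves only those $\tau$ that meet $X$. The vector $e^S|0\rangle$ is an eigenvector of $D+V$ if

$$\alpha_\tau=\mathcal F(\alpha)_\tau\equiv-\frac1{D(\tau)}\sum_X\langle\tau|\tilde V_X|0\rangle.\tag{9}$$

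Expand both exponentials in $\tilde V_X|\sigma\rangle$. Apart from its factorials, a term containing $\tau_1,\dots,\tau_p$ has norm at most $v_X[1+D_X(\sigma)]\prod_i|\alpha_{\tau_i}|[1+D_X(\tau_i)]$. Since $D(\tau)\ge1$, each factor in the product sums to at most $8\|\alpha\|$. Therefore

$$\|\tilde V_X|\sigma\rangle\|_1\le v_X[1+D_X(\sigma)]\,e^{16\|\alpha\|}.\tag{10}$$

For $\sigma=0$, a term can excite a given site $l$ only if $l\in X$ or $l$ lies in some $\tau_i$. In the first case we use Eq. (10). In the second we sum over the sets $X$ meeting $\tau_i$ with Eq. (8), with a factor 2 for the choice of exponential. This gives

$$\|\mathcal F(\alpha)\|\le|V|(1+6\|\alpha\|)e^{16\|\alpha\|}.$$

The map $\mathcal F$ is polynomial and bounded by $C|V|$ on $\|\alpha\|\le2$. By Cauchy's estimate it is a contraction of the unit ball when $|V|\le c$. Its fixed point is analytic in $V$. So is the eigenvalue $E(V)=\sum_X\langle0|\tilde V_X|0\rangle$, which obeys $|E(V)|\le CM|V|$.

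The operator $\tilde H=e^{-S}[D+V-E(V)]e^S$ annihilates $|0\rangle$. Hence

$$\tilde H|\sigma\rangle=[\tilde H,A_\sigma]|0\rangle=D(\sigma)|\sigma\rangle+\sum_{X\cap\sigma\neq\emptyset}[\tilde V_X,A_\sigma]|0\rangle.$$

By Eqs. (8) and (10), the last sum has norm at most $\kappa D(\sigma)$, with $\kappa=C|V|$. Gershgorin's theorem now places the eigenvalues $\omega_j$ of $D+V-E(V)$ in the discs

$$|\omega-k|\le\kappa k,\qquad k\in\operatorname{spec}D.\tag{11}$$

An isolated disc contains as many eigenvalues as there are configurations with $D=k$. In particular, for Hermitian $V$ the number $E(V)$ is the nondegenerate ground-state energy at $Q=0$.

We will also need a bound on partition functions. For complex $\beta$ with $\beta_*=\operatorname{Re}\beta-\kappa|\beta|>0$, in each sector,

$$\sum_j|e^{-\beta\omega_j}|\le\sum_\sigma e^{-\beta_*D(\sigma)}.\tag{12}$$

To see this, let $\beta\tilde H$ act as a one-body operator on antisymmetric products of $p$ basis vectors. Its eigenvalues are the sums of $p$ of the numbers $\beta\omega_j$. By Gershgorin's theorem, the sum of the $p$ smallest $\operatorname{Re}(\beta\omega_j)$ is at least the sum of the $p$ smallest $\beta_*D(\sigma)$. This holds for all $p$, so the weak majorization inequality for the convex decreasing function $e^{-t}$ gives Eq. (12).

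We fix a constant $r$ such that $\kappa\le10^{-3}$ whenever the bonds carry complex tunneling amplitudes of modulus at most $r$.

### B. Extensive observables

We call $O$ extensive if it is a number-conserving polynomial of degree at most four in $b,b^\dagger$ with $|O|\le C$. Its coefficients may be polynomials in $J$. Such observables have two useful properties.

First, $\langle O\rangle_0=\partial_\lambda E(-JT+\lambda O)|_{\lambda=0}$ is analytic in $J$ in a fixed disc, and is bounded there by $CM$. Its Taylor expansion therefore has remainders $O(MJ^p)$ uniformly in $L$. Parity in $J$ follows from the map $b_l\to-b_l$ on one sublattice, which reverses $T$ and preserves each $m_l$.

Second, for Hermitian $O$ and small real $\lambda$,

$$H+\lambda O\ge E(-JT+\lambda O)\ge E_0+\lambda\langle O\rangle_0-C\lambda^2M.$$

Choosing $\lambda=\pm c/\sqrt M$ gives $\pm(O-\langle O\rangle_0)\le C\sqrt M(1+h)$. After splitting a general $O$ into Hermitian parts, we obtain

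$$\big|\langle\phi|O-\langle O\rangle_0|\phi'\rangle\big|\le C\sqrt M\,\|(1+h)^{1/2}\phi\|\,\|(1+h)^{1/2}\phi'\|.\tag{13}$$

### C. Kinetic energy

Let $\omega_j(z)$ be the excitation energies at $Q=0$ for complex tunneling $z$. They are analytic away from finitely many branch points. By Rellich's theorem they can be chosen analytic along the whole real interval, including at level crossings [15]. The numbers $J\omega_j'(J)$ of the branches through $\omega$ are the eigenvalues of $P_\omega(K-K_0)P_\omega$ on that eigenspace.

We need to bound these slopes. Cauchy's estimate does not apply, because branch points may lie arbitrarily close to the real axis. We use subharmonicity instead, as in Vesentini's theorem on the spectral radius [16].

Suppose that finitely many functions $f_j$ on $|z-J|\le\varrho$ form a continuous unordered set and are analytic away from finitely many branch points. Suppose also that they are analytic and real along the real axis, and that $|\operatorname{Im}f_j|\le R$. Then

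$$|f_j'(J)|\le\frac{4R}{\pi\varrho}.\tag{14}$$

Indeed, $u=\max_j\operatorname{Im}f_j$ is continuous, and is locally a maximum of harmonic functions away from the branch points. It is therefore subharmonic. It vanishes on the real diameter, so the maximum principle on the upper half disc gives $u(J+iy)\le(4R/\pi)\arctan(y/\varrho)$. Letting $y\to0$, and repeating the argument for $-f_j$, proves Eq. (14). The bound does not depend on the number of levels or on their spacing.

We apply it twice. For the nonzero eigenvalues take $f_j=\ln\omega_j$ and $\varrho=r/2$. Equation (11) allows $R=1$, so

$$|\omega_j'(J)|\le C\omega_j(J)\tag{15}$$

throughout the spectrum.

Next let $k\ge1$ be an integer with $kJ\le c$. For sufficiently small $c$, the $k$th disc is isolated for all $|z|\le2c/k$. For the eigenvalues in it take $f_j=(\omega_j-k)/z$, which is regular at $z=0$ and bounded by $Ck$. With $\varrho=c/k$, Eq. (14) gives

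$$|J\omega_j'-(\omega_j-k)|\le CJ^2k^2.$$

This is Eq. (4) for these bands. Every other nonzero eigenvalue has $\omega\ge c/(2J)$. There both $|s(\omega)|\le1/2$ and $|J\omega_j'|\le CJ\omega$ are at most $CJ^2\omega^2$, which completes the proof of (A).

Equation (11) also gives $|s(\omega)|\le CJ\omega$. We may therefore replace $s(\omega)$ in Eq. (4) by $\sin(2\pi\omega)/2\pi$, at a cost $O(s^2)$. For any initial state it follows that

$$K_\infty-K_0=\frac1{2\pi}\operatorname{Im}\langle e^{2\pi ih}\rangle+O\big(J^2\langle h^2\rangle\big).\tag{16}$$

The infinite-time average is thus determined by the return amplitude after one interaction period.

## IV. Dynamics in the strongly interacting limit

### A. Single spontaneous emission

An emission mainly creates excitations with energy close to 1. We measure the deviation by

$$R_l=[H,m_l]-m_l,\qquad R_l|g\rangle=(h-1)m_l|g\rangle.$$

On a fixed lattice $|g\rangle=|0\rangle+JT|0\rangle+O(J^2)$. Since $m_l|0\rangle=0$, the vector $m_l|g\rangle$ is of order $J$, and the first-order terms in $R_l|g\rangle$ cancel. The expectation values below are even in $J$. By Section III B and translation invariance we therefore have, uniformly in $L$,

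$$\begin{gathered}K_0=-4d\bar n(\bar n+1)MJ^2[1+O(J^2)],\qquad\langle m_l^2\rangle_0=O(J^2),\\ \langle R_l^\dagger R_l\rangle_0=O(J^4),\qquad\langle m_lR_l\rangle_0=O(J^4).\end{gathered}\tag{17}$$

Let $\mu$ be the spectral measure of $h$ in the vector $m_l|g\rangle$, which is orthogonal to $|g\rangle$. After the emission, the energy distribution is $(\bar n^2\delta_0+\mu)/(\bar n^2+\langle m_l^2\rangle_0)$. The sum rule

$$\int\omega\,d\mu=\tfrac12\langle[m_l,[H,m_l]]\rangle_0=-K_0/M$$

gives the value of $\varepsilon$ in (B).

By Eq. (17), both $\int(\omega-1)d\mu$ and $\int(\omega-1)^2d\mu$ are $O(J^4)$, and $\int\omega^2d\mu=O(J^2)$. For all real $\omega$ we have $|s(\omega)-(\omega-1)|\le4(\omega-1)^2$, so $\int s\,d\mu=O(J^4)$. Equation (4) now yields $K_\infty-K_0=O(J^4)$.

### B. Light pulses

Let $M\ge J^{-10}$, and let $\Gamma$ denote the dose received so far. Equation (2) gives $d\langle f(h)\rangle/d\Gamma=\langle\mathcal Lf(h)\rangle/M$ for any function $f$. As long as $\varepsilon\le1/J$, we have $\sqrt M(1+\varepsilon)\le2MJ^4$. Equation (13) then shows that

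$$\langle\phi|O|\phi'\rangle=\langle O\rangle_0\langle\phi|\phi'\rangle+O(MJ^4)\tag{18}$$

for extensive $O$ and any unit vectors of mean excess energy $\varepsilon$. We treat mixed states by purification.

Since $\mathcal Lh=-K$, Eqs. (17) and (18) give

$$\frac{d\varepsilon}{d\Gamma}=4d\bar n(\bar n+1)J^2[1+O(J^2)].$$

Hence $\varepsilon\le1/J$ holds throughout a pulse with $\Gamma\le cJ^{-3}$, and $\varepsilon$ has the value stated in (C).

For the second moment we use

$$\mathcal Lh^2=-(hK+Kh)+\sum_l[H,m_l]^\dagger[H,m_l].$$

The last sum has expectation value $O(MJ^2)$. The operator $T^2/M$ is extensive, because our definition does not require the four sites to be close together. Its ground-state value is even in $J$ and is $O(1)$ at $J=0$, so it is $O(1+MJ^2)$. Equation (18) then gives $\langle K^2\rangle\le CM^2J^4$. Consequently $d\langle h^2\rangle/d\Gamma\le CJ^2(1+\langle h^2\rangle^{1/2})$, which integrates to

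$$\langle h^2\rangle\le C\varepsilon(1+\varepsilon).\tag{19}$$

It remains to follow $\Phi=e^{2\pi ih}$. Write $O(t)=e^{ith}Oe^{-ith}$ and $Y_l(t)=e^{-it}m_l(t)$. Then

$$Y_l(0)=m_l,\qquad Y_l(2\pi)=\Phi m_l\Phi^\dagger,\qquad\dot Y_l(t)=ie^{-it}R_l(t).$$

We insert $m_l=Y_l(t)^\dagger-\int_0^t\dot Y_l(t')^\dagger dt'$ into $\int_0^{2\pi}m_l\dot Y_l(t)\Phi\,dt$ and find

$$\sum_l(m_l\Phi m_l-m_l^2\Phi)=i\int_0^{2\pi}\!dt\sum_l(m_lR_l)(t)\,\Phi-\int_0^{2\pi}\!dt\int_0^t\!dt'\sum_l\dot Y_l(t')^\dagger\dot Y_l(t)\,\Phi.$$

The unitaries $e^{-ith}$ and $\Phi$ preserve the energy. By Eqs. (17) and (18), the first term therefore has expectation value $O(MJ^4)$. The Cauchy-Schwarz inequality bounds the second by expectation values of $\sum_lR_l^\dagger R_l$, which are also $O(MJ^4)$.

Now $\mathcal L\Phi$ is the average of this expression and the adjoint of the same expression with $2\pi\to-2\pi$. Hence $|\langle\Phi\rangle-1|\le CJ^4\Gamma\le CJ^2\varepsilon$. Together with Eqs. (16) and (19), this proves

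$$|K_\infty-K_0|\le CJ^2\varepsilon(1+\varepsilon).\tag{20}$$

## V. Thermal values

### A. Doublon/holon gas

The thermal state contains only about $\varepsilon$ pairs in the whole lattice, so we need its partition function up to an error that vanishes as $M\to\infty$. We combine inclusion-exclusion with the Schwarz lemma, a device also used in Ref. [17].

Let $B$ be a set of bonds touching $M_B\le2|B|$ sites. Let $h_B$ be the Hamiltonian on these sites with tunneling $z$ along $B$, minus its energy $E(V)$. Define

$$\Xi_B=\sum_Q\zeta^Q\,\mathrm{tr}_Q\,e^{-\beta h_B}.$$

Let $Z_\pm(B)$ be the sum of $e^{-\beta\omega}$ over the disc around $1/2$ in the sector $Q=\pm1$. These are the dressed doublon and holon states. We take $\beta_*=\operatorname{Re}\beta-10^{-3}|\beta|$ and assume that

$$x=\max\{|\zeta|,|\zeta|^{-1}\}\,e^{-\beta_*/2}$$

is smaller than a suitable constant.

On the right side of Eq. (12), weighted by $|\zeta|^Q$, a configuration contributes at most $x^{\sum_l|m_l|}$. The sectors $|Q|\ge2$ and the excited states at $Q=0$ thus contribute at most $C^{|B|}x^2$. At $Q=\pm1$, eigenvalues outside the lowest disc have $\operatorname{Re}(\beta\omega)\ge3\beta_*/2$, so that $|e^{-\beta\omega}|\le e^{-\beta_*}|e^{-\beta\omega/3}|$. Equation (12) at $\beta/3$ gives the same bound for them. Therefore

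$$\Xi_B=1+\zeta Z_+(B)+\zeta^{-1}Z_-(B)+O(C^{|B|}x^2),$$

where the two middle terms are $O(|B|x)$.

For an isolated site the corresponding quantity is $\xi=1+(\zeta+\zeta^{-1})e^{-\beta/2}+O(x^2)$. We set

$$F(B)=\Xi_B/\xi^{M_B},\qquad f(B)=\zeta Z_+(B)+\zeta^{-1}Z_-(B)-M_B(\zeta+\zeta^{-1})e^{-\beta/2},$$

so that $F=1+f+O(C^{|B|}x^2)$. The energy $E(V)$ is additive over connected components, since it is the analytic continuation of a simple eigenvalue. Hence $F$ is multiplicative and $f$ is additive over components.

Define $w(B)=\sum_{B'\subset B}(-1)^{|B\setminus B'|}F(B')$, and define $w_1(B)$ in the same way from $f$. Then $w$ is multiplicative, and $w_1$ vanishes on disconnected sets. If each bond is given its own amplitude, both vanish when any one amplitude is zero. They therefore have a zero of order at least $|B|$ at $z=0$. The Schwarz lemma on $|z|\le r$ gives, for $B\neq\emptyset$,

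$$|w(B)|\le(C|z|)^{|B|}x,\qquad|w(B)-w_1(B)|\le(C|z|)^{|B|}x^2.\tag{21}$$

For the whole lattice, $\Xi/\xi^M=\sum_Bw(B)$. This is the partition function of a gas of connected bond sets that share no sites. We use the Kotecký-Preiss theorem [18] in the following form. If $\sum_{B\ni l}|w(B)|e^{M_B}\le1$ for every site $l$, with the sum over connected sets, then the logarithm of this partition function is analytic in the weights and has modulus at most $M$.

At most $C^p$ connected sets of $p$ bonds touch a given site. For $|z|\le c$, the condition therefore holds even for the weights $\lambda w(B)$ with $|\lambda|\le1/x$. By Cauchy's estimate in $\lambda$, the logarithm at $\lambda=1$ is the sum of $w(B)$ over connected sets, up to $O(Mx^2)$. Equation (21) lets us replace $w$ by $w_1$, whose sum is $f$ of the whole lattice. We arrive at

$$\ln\Xi=\zeta Z_++\zeta^{-1}Z_-+O(Mx^2).\tag{22}$$

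### B. Canonical ensemble

At $Q=\pm1$ the lowest disc contains one state for each quasimomentum $q$. Its energy is therefore analytic and bounded for $|z|<r$, and first-order perturbation theory gives

$$\omega_\pm(q)=\frac12-2a_\pm z\sum_i\cos q_i+O(z^2).\tag{23}$$

Let $M\ge J^{-10}$. For real $\beta$ and $z=J$, put $y=\sqrt{Z_+Z_-}=Me^{-\beta[1+O(J)]/2}$, and consider the range $J^2\le y\le2/J$. In this range $1.7\ln M\le\beta\le2.5\ln M$.

Fix $|\zeta|=\sqrt{Z_-/Z_+}=e^{O(\beta J)}$. Now let $\beta$ and $z$ vary in complex discs of radii $1/(1+y)$ and $1/[\beta(1+y)]$ around these values, with $y$ and $|\zeta|$ held fixed. Each $|e^{-\beta\omega_\pm}|$ changes by at most a factor $e^{C/(1+y)}$. Hence $|\zeta Z_+|+|\zeta^{-1}Z_-|\le2y+C$, while $x\le CyM^{-0.99}$. Integrating $\Xi$ over the phase of $\zeta$ with Eq. (22) gives the canonical partition function,

$$Z=\mathrm{tr}_{Q=0}\,e^{-\beta h}=I_0\big(2\sqrt{Z_+Z_-}\big)+O\big(y^2e^{2y}M^{-0.98}\big).\tag{24}$$

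We need $\varepsilon=-\partial_\beta\ln Z$ and $K_{\rm th}-K_0=-(J/\beta)\partial_J\ln Z$. We differentiate Eq. (24), using Cauchy's estimate for the remainder and the bounds

$$I_0(2y)\ge\frac{ce^{2y}}{\sqrt{1+y}},\qquad\nu\equiv yG(2y)\ge\frac{cy^2}{1+y}.$$

Relative to $\nu$, the resulting error is $O\big((1+y)^{5/2}M^{-0.98}\big)=O(J^7)$. With $\langle\cdot\rangle_\pm$ the Boltzmann averages over the two bands,

$$\varepsilon=\nu\Big[\sum_\pm\langle\omega_\pm\rangle_\pm+O(J^7)\Big],\qquad K_{\rm th}-K_0=\nu J\Big[\sum_\pm\langle\partial_J\omega_\pm\rangle_\pm+O(J^7)\Big].\tag{25}$$

In particular $\varepsilon=\nu[1+O(J)]$. The thermal energy is monotonic in $\beta$, so our range of $y$ covers every $\varepsilon$ between $J^3$ and $1/J$.

It remains to average $\chi=\sum_i(1-\cos q_i)$. The Boltzmann weights are $e^{-u\chi+O(\beta J^2)}$, with $u=2a_\pm\beta J\le C\ln L$. Let $\langle\cdot\rangle_u$ denote the average with the pure weights $e^{-u\chi}$. We have $L^{-1}\sum_qe^{u\cos q}=\sum_jI_{jL}(u)$ in each direction, and $I_p(u)\le(u/2)^pI_0(u)/p!$. It follows that

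$$\langle\chi\rangle_u=d[1-G(u)]+O(e^{-L})\le\frac C{1+u},$$

and likewise for all smaller $u$. There are now two cases.

If $\beta J^2\le1$, the correction to the weights changes the mean by $O(\beta J^2\langle\chi\rangle_u)=O(J)$.

If $\beta J^2>1$, Jensen's inequality gives

$$\frac u2\langle\chi\rangle_\pm\le C\beta J^2+\ln\langle e^{u\chi/2}\rangle_u=C\beta J^2+\int_{u/2}^u\langle\chi\rangle_v\,dv\le C\beta J^2+C.$$

Then both $\langle\chi\rangle_\pm$ and $1-G(u)$ are $O(J)$.

In either case $\langle\chi\rangle_\pm=d[1-G(u)]+O(J)$, and Eqs. (23) and (25) yield

$$\frac{K_{\rm th}-K_0}\varepsilon=-2dJ\sum_\pm a_\pm G(2a_\pm\beta J)+O(J^2).\tag{26}$$

Together with Eq. (20), this proves (C). Together with Section IV A, it proves (B) for $M\ge J^{-10}$.

### C. Small systems

Finally, consider one emission with $M<J^{-10}$, where $cJ^2\le\varepsilon\le CJ^2$. There are at most $(3M)^{2k}$ neutral configurations with $D=k$. By Eq. (15), the levels originating from them have $\omega=ke^{O(J)}$. At $\beta=30\ln(1/J)$ the thermal excess energy would therefore be much smaller than $J^2$, so $\beta\le30\ln(1/J)$.

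On the other hand, $\varepsilon\ge(Z-1)/(2Z)$, and the first band contains $M(M-1)$ levels. Hence $M^2e^{-\beta}\le CJ^2$ and $\beta\ge\ln(M/J)$. The levels with $k\ge2$ then contribute only $O(J^4)$ to $\langle h^2\rangle$. By Eq. (4),

$$K_{\rm th}-K_0=\varepsilon[1+O(J)]\,\frac{\sum se^{-\beta s}}{\sum e^{-\beta s}}+O(J^4),$$

where the sums run over the first band.

The unweighted band averages $\overline s$ and $\overline{s^2}$ are analytic, bounded and even in $z$, and they vanish at $z=0$. Thus $\overline s=O(J^2)$. To first order, the doublon and the holon hop with amplitudes $a_\pm J$ to any neighbor not occupied by the other. This gives

$$\overline{s^2}=2d(a_+^2+a_-^2)\frac{M-2}{M-1}J^2+O(J^4).$$

Since $\beta^2J\le1$, the ratio of sums is $-\beta\overline{s^2}+O(J^2)$. Therefore $K_0-K_{\rm th}\ge cJ^4\ln(M/J)$, which completes the proof of (B).

## VI. Summary and Outlook

We have shown that a strongly interacting Mott insulator does not reach the canonical state after spontaneous emissions, however long one waits. The result holds in every dimension and includes all collisions and multiple occupancies. In large systems it holds for up to a constant times $(U/J)^3$ photons.

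The reason can be read off from Eq. (4). To leading order, the excess kinetic energy of an eigenstate is its distance from the center of its band. Light scattering populates the bands symmetrically about their centers, and unitary dynamics cannot change these populations. The canonical ensemble supplies the same energy through excitations biased toward the band bottoms, and this bias saturates once $\ln M$ exceeds $U/J$. The kinetic energy is thus close to a smooth function of energy within each band. What fails is the replacement of the actual energy distribution by a canonical one.

The discrepancy is proportional to the deposited energy and is not extensive. We have not estimated $J_0$, so the proof does not establish that thermalization breaks down exactly at the superfluid transition, as the simulations of Ref. [3] suggest. Our statements also concern infinite-time averages and give no relaxation time. Finally, the bands of Eq. (11) begin to overlap when the number of pairs is of order $U/J$. It remains open whether collisions restore thermalization beyond this point.
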